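\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Ex{\mathbb E}
\newcommand\Risk{\mathcal R}
\newcommand\bi{\mathbf i}
\def\letter#1{\mathtt{#1}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The sample complexity of time warping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time series is observed many times over a long horizon, each time at an unknown speed and under heavy noise. How many observations are needed to recover it? We answer this question for generic series, in any dimension, in the model proposed by Diehl, Ebrahimi-Fard and Tapia.

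For a scalar series with $N$ increments and noise level $\sigma$, the optimal error from a large number $L$ of observations is of order $\sigma^{\lceil\log_2(N+2)\rceil}/\sqrt L$. For all $N$ outside a set of density zero, consistent recovery is possible exactly when $L/\sigma^{2\lfloor\log_2N\rfloor}\to\infty$. Both bounds are attained by averaging iterated-sums signatures of initial segments. In contrast to estimation under a group action, polynomial invariants alone require a strictly higher degree when $N$ is large.
\end{abstract}

\maketitle

\section{Motivation}
\label{sec:motivation}

Let $x=(x_0,\dots,x_N)$ be a time series in $\R^d$, the \emph{prototype}. We identify it with its sequence of increments
\[
 a=(a_1,\dots,a_N)\in(\R^d)^N,\qquad a_j=x_j-x_{j-1}\neq0 .
\]
Time warping repeats some values of $x$, and so inserts zeros into $a$. Fix a horizon $M\ge N$. A \textbf{warp} is a strictly increasing map $\tau\colon\{1,\dots,N\}\to\{1,\dots,M\}$. The sequence $a^\tau\in(\R^d)^M$, which has $a_j$ in position $\tau(j)$ and zeros elsewhere, is called a \emph{warp of $a$}.

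Diehl, Ebrahimi-Fard and Tapia \cite[Section 1]{DET} pose the problem of recovering the prototype from many warped copies, each perturbed by an independent random walk. We take the walks to be Gaussian. In terms of increments the data are then
\begin{equation}\label{eq:model}
 Y^{(\ell)}=a^{\tau_\ell}+\sigma\xi^{(\ell)},\qquad \ell=1,\dots,L,
\end{equation}
where the warps $\tau_\ell$ are unknown and the $\xi^{(\ell)}$ are independent standard Gaussian vectors. For large $\sigma$ they suggest computing warping-invariant features, averaging them, and inverting the average. They construct the features, namely the \emph{iterated-sums signature}, and leave averaging and inversion open. This raises three questions.
\begin{enumerate}
 \item[(A)] How many observations are necessary, whatever the method?
 \item[(B)] Can averaged signatures be inverted, and does this attain the bound in (A)?
 \item[(C)] Is anything lost by using only invariant features?
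\end{enumerate}

We measure performance on a set $K$ of prototypes by the minimax risk
\[
 \Risk(L,\sigma)=\inf_{\hat a}\ \sup_{a\in K}\ \sup_{\tau_1,\dots,\tau_L}\Ex|\hat a-a|,
\]
the infimum being over all estimators. A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial. Throughout, $K$ is a compact set of generic prototypes with non-empty interior. The conditions imposed on its elements are listed at the end of Section \ref{sec:generic}.

For scalar series our results read as follows. The statements for all $d$ are Theorems \ref{thm:consistency} and \ref{thm:rate}.

\begin{theorem}\label{thm:scalar}
Let $d=1$, $N\ge3$, $\kappa=\lceil\log_2(N+2)\rceil$ and $M\ge2\kappa^3N$.
\begin{enumerate}
 \item There are $c,C>0$ such that for all $\sigma\ge1$ and $L\ge\sigma^{2\kappa+1}$,
 \[
  c\,\sigma^\kappa/\sqrt L\le\Risk(L,\sigma)\le C\,\sigma^\kappa/\sqrt L .
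 \]
 \item For all $N$ outside a set of density zero, $\Risk(L,\sigma)\to0$ if and only if $L/\sigma^{2\lfloor\log_2N\rfloor}\to\infty$.
\end{enumerate}
\end{theorem}

The upper bounds are attained by inverting averaged signatures, which answers Question (B). It is essential that the signatures of \emph{all initial segments} of the observations are averaged. The polynomial invariants of the whole series do not determine a generic prototype below degree $\log_2N+\log_2\log N-O(1)$, see Remark \ref{rmk:invariants}. So the answer to Question (C) is yes.

\begin{example}
Let $d=1$ and $N=100$. Consistent recovery is possible if and only if $L/\sigma^{12}\to\infty$, and the optimal error for large $L$ is of order $\sigma^7/\sqrt L$. A method based on polynomial invariants has to use degree at least $9$, where averages fluctuate on the scale $\sigma^9/\sqrt L$.
\end{example}

In practice, prototypes are usually estimated by aligning the observations \cite{KSW,PKG}. For isometric group actions, estimators of this kind have a bias that grows linearly with the noise level \cite{DATP}. Bayram \cite{Bayram} avoids alignment when the warps are close to the identity. The algebraic geometry of iterated-sums signatures is studied in \cite{BP}, and the recovery of paths from iterated-integrals tensors in \cite{PSS}. We know of no earlier bound on the sample complexity of \eqref{eq:model}.

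The closest results concern a signal transformed by unknown elements of a compact group. There the sample complexity is $\sigma^{2k}$, where $k$ is the least degree in which invariant polynomials identify the orbit \cite{APS,BBKNPW,BRW}. For cyclic shifts of a generic signal $k=3$, however long the signal is \cite{PWBRS}. A non-uniform law on the group can lower $k$ \cite{ABLPSS}, but the uniform law is least favourable, so invariants are optimal in the minimax sense. Moments govern the sample complexity of more general latent-variable models too \cite{BBE}, and the task is then to find the relevant degree. Warps do not form a group, and no law on them turns moments into invariants. Most of our work goes into constructing least favourable laws.

The exponent $\kappa$ has a simple origin. The signature of the first $i$ steps of a warp of $a$ is the signature of one of the $N+1$ initial segments of $a$. Its average over the warps is a convex combination of these $N+1$ vectors. The weights are unknown, but the linear span of the averages, as $i$ varies, does not depend on them. In degree at most $k$ the ambient space has dimension $2^k$, so the span carries information as soon as $2^k\ge N+2$. Recovering parameters from such a span is the idea of subspace methods in signal processing \cite{Schmidt}. We prove a converse: when the span is the whole space, moments of degree at most $k$ see no more of a small perturbation than the invariants do, apart from effects near the two ends of the horizon. These end effects account for the smaller exponent in part (2).

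Section \ref{sec:iss} recalls the signature and states the general theorems. Section \ref{sec:generic} proves independence properties of generic signatures, from which Section \ref{sec:upper} derives the upper bounds. Section \ref{sec:vanishing} describes the polynomials that vanish on the warps of a generic series, and Section \ref{sec:lower} turns this description into lower bounds.

The noise level $\sigma\ge1$ is known. Constants $c,C>0$ may depend on $d,N,M,K$ and the degree, but never on $L$ or $\sigma$. Norms are Euclidean, and intervals of positions consist of integers.

\section{Iterated-sums signatures}
\label{sec:iss}

A \emph{letter} $[u]$ is a non-constant monomial in $d$ commuting variables, such as $[\letter1]$, $[\letter{12}]$ or $[\letter1^3]$. Its \emph{weight} $|u|$ is its degree, and $v^u$ is its value at $v\in\R^d$. A \emph{word} $w=[u_1]\cdots[u_p]$ has length $\ell(w)=p$ and weight $|w|=|u_1|+\dots+|u_p|$. The empty word is $e$. Let $T_m$ be the real span of the words of weight at most $m$. It is an algebra under concatenation, heavier words being set to zero, and $\langle w,\cdot\rangle$ denotes the coefficient of $w$. In $T_m$ we put
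\[
 \bar E(v)=\sum_{|u|\le m}v^u[u],\qquad E(v)=e+\bar E(v),\qquad G_i(Y)=E(Y_1)\cdots E(Y_i).
\]
Then
\[
 \langle[u_1]\cdots[u_p],G_i(Y)\rangle=\sum_{i_1<\dots<i_p\le i}Y_{i_1}^{u_1}\cdots Y_{i_p}^{u_p},
\]
so $G_i(Y)$ is the \textbf{iterated-sums signature} of the first $i$ steps, truncated at weight $m$. The coefficients of $w$ in $G_i(Y)$ and in $G_i(Y)^{-1}$ are homogeneous polynomials of degree $|w|$. For the prototype we abbreviate $g_j=G_j(a)$, with $g_0=e$. Since $E(0)=e$, every warp of $a$ has total signature $g_N$.

We use three facts about a signature $G\in T_m$, taken from \cite[Sections 2 and 3]{DET} and \cite{Hoffman}.
\begin{enumerate}
 \item[(S1)] If $|w|+|w'|\le m$, then $\langle w,G\rangle\langle w',G\rangle=\langle w\star w',G\rangle$. The quasi-shuffle $w\star w'$ is a sum of words of weight $|w|+|w'|$.
 \item[(S2)] There is a linear map $\alpha^*$ of $T_m$, the adjoint of the antipode, with $\alpha^*(G)=G^{-1}$ for every signature $G$.
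 \item[(S3)] The quasi-shuffle algebra is the polynomial algebra on the Lyndon words. In particular, $G$ is determined by its coefficients at the Lyndon words of weight at most $m$.
\end{enumerate}

Let $D_m$, $A_m$ and $\lambda_m$ be the numbers of non-empty words, of letters and of Lyndon words of weight at most $m$. Appending $[\letter1]$ shows that the number of words of a given weight is non-decreasing in the weight. Hence
\begin{equation}\label{eq:superadd}
 D_m+D_{m'}\le D_{m+m'} .
\end{equation}
The generating series of words by weight is $H(t)=(1-t)^d/(2(1-t)^d-1)$, see \cite[Section 2]{DET}. Its pole nearest to the origin is simple and equals $1/\rho$, where $\rho=(1-2^{-1/d})^{-1}$. By (S3), the number of Lyndon words of weight $n$ is at most the coefficient of $t^n$ in $\log H(t)$, which is at most $d\rho^n/n$. Thus, for fixed $d$,
\begin{equation}\label{eq:growth}
 D_m\asymp\rho^m,\qquad\lambda_m=O(\rho^m/m),\qquad A_m=\tbinom{d+m}{d}-1 .
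\end{equation}
Finally, set $n_k=D_k-A_k-d+2$.

\begin{theorem}[Consistent recovery]\label{thm:consistency}
Let $k\ge3$.
\begin{enumerate}
 \item If $N\le2n_k$, then $\Risk(L,\sigma)\to0$ whenever $L/\sigma^{2k}\to\infty$.
 \item If $N>2D_{k-1}+\lambda_{k-1}/d$ and $M\ge2k^3N$, then
 \[
  \Risk(L,\sigma)\ge c\min\{1,\ \sigma^k/\sqrt L\}.
 \]
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $k\ge3$.
\begin{enumerate}
 \item If $N\le D_k-d$, then $\Risk(L,\sigma)\le C\sigma^k/\sqrt L$.
 \item If $N\ge D_{k-1}$ and $M\ge2kRN$ for an integer $R\ge1$, then
 \[
  \Risk(L,\sigma)\ge c\min\{\sigma^{-k/R},\ \sigma^k/\sqrt L\}.
 \]
\end{enumerate}
\end{theorem}

\begin{remark}
The two parts of Theorem \ref{thm:rate} match for all $N\ge D_2$, except for the $d-1$ integers preceding each $D_k$. The two parts of Theorem \ref{thm:consistency} match for all large $N$ outside the intervals $(2n_k,\,2D_k+\lambda_k/d]$. By \eqref{eq:growth}, the union of these intervals has density zero. For large exceptional $N$ the upper and lower values of $k$ differ by one. In all cases $k=\log_\rho N+O(1)$.

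For $d=1$ we have $D_k=2^k-1$ and $n_k=2^k-k$. The matching ranges are
\[
 2^{k-1}-1\le N\le2^k-2\qquad\text{and}\qquad2^k-2+\lambda_{k-1}<N\le2^{k+1}-2k,
\]
respectively. Taking $R=\kappa^2$ gives Theorem \ref{thm:scalar}.
\end{remark}

The lower bounds start from series with equal signatures.

\begin{lemma}\label{lem:fibre}
Let $\lambda_m<dn$. For generic $b\in(\R^d)^n$ and every sufficiently small $\delta>0$, there is $b'$ with $|b-b'|=\delta$ and $G_n(b')=G_n(b)$ in $T_m$.
\end{lemma}

\begin{proof}
The Lyndon coefficients define a polynomial map $\R^{dn}\to\R^{\lambda_m}$. Its differential has constant rank, less than $dn$, near a generic point $b$. So the fibre through $b$ is locally a manifold of positive dimension. Now use (S3).
\end{proof}

\begin{remark}\label{rmk:invariants}
By \cite[Section 4]{DET}, the polynomials of degree at most $m$ that are invariant to time warping and translation are the linear functions of the signature in $T_m$. By Lemma \ref{lem:fibre} they cannot determine a generic prototype unless $\lambda_m\ge dN$. By \eqref{eq:growth} this requires $m\ge\log_\rho N+\log_\rho\log N-O(1)$. The gap to the optimal degree is therefore unbounded. For $d=1$ the sequence $\lambda_m$ begins $1,2,4,7,13,22,40,70,126$.
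\end{remark}

\section{Generic time series}
\label{sec:generic}

Let $J_m^p\subset T_m$ be the span of the words of length at least $p$. It is a left ideal. Left multiplication by a signature, or by its inverse, maps every left ideal bijectively onto itself. The next proof is the usual stabilisation argument for Krylov spaces, applied to the shift of a generic sequence.

\begin{lemma}\label{lem:rank}
Let $p\ge0$, let $\mathcal C\subset J^p_m$ be a left ideal of $T_m$, and put
\[
 V_i=g_i\,\bar E(a_{i+1})\cdots\bar E(a_{i+p})\in J_m^p .
\]
If $n\le\dim J_m^p/\mathcal C$, then $V_0,\dots,V_{n-1}$ are generically linearly independent modulo $\mathcal C$.
\end{lemma}

\begin{proof}
We work over the field of rational functions in the coordinates of $a_1,a_2,\dots$. Let $n$ be minimal such that $V_n$ lies in the span $\mathcal V$ of $\mathcal C$ and $V_0,\dots,V_{n-1}$. It suffices to show that $\mathcal V=J^p_m$.

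Substitute $a_j\mapsto a_{j+1}$ for all $j$, and then multiply on the left by $E(a_1)$. This semilinear map sends $V_i$ to $V_{i+1}$ and preserves the span of $\mathcal C$. Hence it preserves $\mathcal V$, and every $V_i$ lies in $\mathcal V$.

The space $\mathcal V$ is defined over the subfield $\mathbb F$ generated by $a_1,\dots,a_q$, where $q=n+p$. Write $V_{q+m}=g_q\sum_wP_w\,w$, the sum being over the words in $J_m^p$. The $P_w$ are non-zero polynomials in $a_{q+1},a_{q+2},\dots$. A monomial of $P_w$ determines $w$, so they are linearly independent over $\mathbb F$. Thus a linear form over $\mathbb F$ that vanishes on $\mathcal V$ vanishes on each $g_qw$. This gives $\mathcal V\supset g_qJ^p_m=J^p_m$.
\end{proof}

\begin{corollary}\label{cor:span}
Let $1\le p\le m$, $j\ge0$ and $j+D_m\le N$. For generic $a$, the vectors $V_i$ with $j\le i\le j+D_m-p$ span $J_m^p$.
\end{corollary}

\begin{proof}
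There is a word in $T_m$ of each length $1,\dots,p-1$, so $\dim J^p_m\le D_m-p+1$. Apply Lemma \ref{lem:rank} to $a_{j+1},a_{j+2},\dots$ with $\mathcal C=0$, and multiply by $g_j$.
\end{proof}

For the rest of this section we work in $T_k$ with $k\ge3$, and write $\mathcal T_j=\spn(g_0,\dots,g_j)$.

\begin{lemma}\label{lem:star}
Suppose that either
\begin{enumerate}
 \item[(a)] $\mathcal B$ is the set of all letters in $T_k$, and $1\le j\le n_k$, or
 \item[(b)] $\mathcal B=\{[\letter1],\dots,[\letter d],[\letter1^2]\}$, and $1\le j\le D_k-d$.
\end{enumerate}
Then the vectors $g_0,\dots,g_{j-1}$ and $g_{j-1}[u]$, $[u]\in\mathcal B$, are generically linearly independent.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. For $j\ge2$ one example suffices. Take $a_{j-1}=(t,0,\dots,0)$, so that $E(a_{j-1})=\sum_{n=0}^kt^n[\letter1^n]$ with $[\letter1^0]=e$. As $t\to\infty$,
\[
 t^{|u|-k}E(a_{j-1})[u]\to[\letter1^{k-|u|}][u],\qquad t^{-k}E(a_{j-1})\to[\letter1^k].
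\]
In case (b) the limits are $d+2$ distinct words of weight $k$. They span a left ideal $\mathcal C$.

In case (a) the word $[\letter1^k]$ appears twice. We replace the last vector by $t^{1-k}E(a_{j-1})(e-t^k[\letter1^k])$, which tends to $[\letter1^{k-1}]$. The limits are now $A_k+1$ distinct words, among them $[\letter1][\letter1^{k-1}]$. Together with the words $[\letter s][\letter1^{k-1}]$, $2\le s\le d$, they span a left ideal $\mathcal C$ of dimension $A_k+d$.

In both cases $j-1\le D_k+1-\dim\mathcal C=\dim T_k/\mathcal C$. By Lemma \ref{lem:rank} with $p=0$, we can choose $a_1,\dots,a_{j-2}$ so that $g_0,\dots,g_{j-2}$ are independent modulo $\mathcal C$. The limits, multiplied on the left by $g_{j-2}$, are independent elements of $\mathcal C$. So the whole family is independent in the limit, and therefore for large $t$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $N\le D_k-d$. For generic $a$ and every $j\le N$, the vectors $g_0,\dots,g_N$ and $g_{j-1}\partial_1E(a_j),\dots,g_{j-1}\partial_dE(a_j)$ are linearly independent.
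\end{lemma}

\begin{proof}
We first treat the last step of a series of length $n\le N$. Let $a_1,\dots,a_{n-1}$ be generic. By Lemma \ref{lem:star}(b) there is a linear map $\Lambda_0\colon T_k\to\R^{d+1}$ that vanishes on $\mathcal T_{n-1}$ and sends $g_{n-1}[\letter1],\dots,g_{n-1}[\letter d],g_{n-1}[\letter1^2]$ to the standard basis. Then
\[
 F(v)=\Lambda_0(g_{n-1}E(v))=\bigl(v+O(|v|^2),\ Q(v)+O(|v|^3)\bigr)
\]
for a non-zero quadratic form $Q$. Subtracting $\sum_sv_s\partial_sF$ from the last column gives
\[
 \det(\partial_1F,\dots,\partial_dF,F)=-Q(v)+O(|v|^3).
\]
So for generic $a_n$ the vectors $g_0,\dots,g_n$ and $g_{n-1}\partial_sE(a_n)$, $1\le s\le d$, are independent.

We now pass to complex scalars. Let $\mathcal I_n$ be the set of tuples $(a_1,\dots,a_n,\Lambda)$ for which $g_0,\dots,g_n$ are independent and $\Lambda\colon T_k\to\mathbb C^d$ is a linear map vanishing on $\mathcal T_n$. This is a vector bundle over a non-empty Zariski open set, and hence a connected complex manifold. For $j\le n$ consider the holomorphic function
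\[
 \Theta_j=\det\bigl(\Lambda(g_{j-1}\partial_sE(a_j))\bigr)_{1\le s\le d}.
\]
We claim that $\Theta_1\cdots\Theta_n$ is not identically zero on $\mathcal I_n$.

By the first paragraph, $\Theta_n\ne0$ at some point. Near this point the implicit function theorem solves $\Lambda(g_{n-1}E(a_n))=0$ for $a_n$. So the image of $\{\Theta_n\neq0\}$ under the forgetful map $\mathcal I_n\to\mathcal I_{n-1}$ contains a non-empty open set. By induction and the identity theorem, $\Theta_1\cdots\Theta_{n-1}$ is non-zero somewhere on this set. This proves the claim.

For $n=N$ we obtain a complex $a$ for which the families in the lemma are independent. Each family thus has a maximal minor which is a non-zero real polynomial.
\end{proof}

Given $d$, $N$ and $k$, we now call a prototype \textbf{generic} if its increments are non-zero and both $(a_1,\dots,a_N)$ and $(a_N,\dots,a_1)$ satisfy the following conditions:
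\begin{itemize}
 \item $g_0,\dots,g_{\min(N,D_m)}$ are independent in $T_m$ for all $m\le k$;
 \item the conclusion of Corollary \ref{cor:span} holds for all $m\le k$;
 \item the conclusion of Lemma \ref{lem:star}(a) holds for $j\le\min(N,n_k)$;
 \item the conclusion of Lemma \ref{lem:tangent} holds, if $N\le D_k-d$.
\end{itemize}

\section{Averaging and inversion}
\label{sec:upper}

We continue to work in $T_k$. For a probability law $\pi$ on the warps, define the \textbf{averaged running signature} $\Gamma(a,\pi)=(\Gamma_0,\dots,\Gamma_M)$ by
\begin{equation}\label{eq:Gamma}
 \Gamma_i=\sum_\tau\pi(\tau)G_i(a^\tau)=e+\sum_{j=1}^Np_{ij}\,v_j,
\end{equation}
where $p_{ij}=\pi\{\tau(j)\le i\}$ and $v_j=g_j-g_{j-1}=g_{j-1}\bar E(a_j)$. Let $\iota_j$ be the least $i$ with $p_{ij}>0$. Warps are strictly increasing, so $\iota_1<\dots<\iota_N$. The rows $\iota_1,\dots,\iota_N$ of the matrix $(p_{ij})$ form a triangular matrix with positive diagonal. Hence $(p_{ij})$ has rank $N$ for \emph{every} $\pi$.

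\subsection{Averaging}

The noise biases the signature, and we correct for this with Hermite polynomials. Let $\hat E(y)=\Ex\,E(y+\sqrt{-1}\,\sigma\zeta)$, where $\zeta$ is standard Gaussian in $\R^d$. If $\xi$ is an independent copy of $\zeta$, then all non-constant monomials in $\xi+\sqrt{-1}\,\zeta$ have mean zero. So $\Ex\hat E(v+\sigma\xi)=E(v)$. Put
\[
 \hat\Gamma_i=\frac1L\sum_{\ell=1}^L\hat E(Y^{(\ell)}_1)\cdots\hat E(Y^{(\ell)}_i).
\]
The noise at different positions is independent. Hence $\Ex\hat\Gamma=\Gamma(a,\pi)$, where $\pi$ is the empirical law of $\tau_1,\dots,\tau_L$. The summands are independent, and their coefficients are polynomials of degree at most $k$ in $(a,\sigma,\sigma\xi^{(\ell)})$. Therefore $\Ex|\hat\Gamma-\Gamma(a,\pi)|^2\le C\sigma^{2k}/L$.

Let $(\hat a,\hat\pi)$ be a measurably chosen minimiser of $|\Gamma(\cdot,\cdot)-\hat\Gamma|$ over all prototypes in $K$ and all laws. By the triangle inequality,
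\begin{equation}\label{eq:fit}
 \Ex|\Gamma(\hat a,\hat\pi)-\Gamma(a,\pi)|\le C\sigma^k/\sqrt L .
\end{equation}

\subsection{Inversion}

Primes will denote the quantities attached to a second pair $(a',\pi')$.

\begin{proposition}\label{prop:injective}
Let $N\le2n_k$ and $a,a'\in K$. If $\Gamma(a,\pi)=\Gamma(a',\pi')$, then $a=a'$.
\end{proposition}

\begin{proof}
Let $j\le\min(N,n_k)$ and suppose that $a_l=a'_l$ for $l<j$. Compare \eqref{eq:Gamma} for the two pairs at $i=\min(\iota_j,\iota'_j)$. The terms with index above $j$ vanish, so
\[
 g_{j-1}\bigl(p\,\bar E(a_j)-p'\bar E(a'_j)\bigr)\in\mathcal T_{j-1},\qquad(p,p')=(p_{ij},p'_{ij})\ne(0,0).
\]
Lemma \ref{lem:star}(a) gives $p\bar E(a_j)=p'\bar E(a'_j)$. In weights one and two this yields $pa_j=p'a'_j$ and $p|a_j|^2=p'|a'_j|^2$. The increments are non-zero, so $p=p'>0$ and $a_j=a'_j$. By induction, the first $\min(N,n_k)$ increments agree.

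By (S2) and $\Gamma_M=g_N$,
\[
 \alpha^*(\Gamma_i)\,\Gamma_M=\sum_\tau\pi(\tau)E(a^\tau_{i+1})\cdots E(a^\tau_M).
\]
Reading all words backwards, we see that $\Gamma(a,\pi)$ determines the averaged running signature of $(a_N,\dots,a_1)$ under the reflected law. So the last $\min(N,n_k)$ increments agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}(1)]
Let $\varepsilon>0$. By Proposition \ref{prop:injective} and compactness, there is $\eta_\varepsilon>0$ such that
\begin{equation}\label{eq:far}
 |a-a'|\ge\varepsilon\quad\Longrightarrow\quad|\Gamma(a,\pi)-\Gamma(a',\pi')|\ge\eta_\varepsilon
\end{equation}
for all $a,a'\in K$ and all $\pi,\pi'$. Markov's inequality and \eqref{eq:fit} give $\Ex|\hat a-a|\le\varepsilon+C\sigma^k/(\eta_\varepsilon\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(1)]
Let $a,a'\in K$ and $\eta=|\Gamma(a,\pi)-\Gamma(a',\pi')|$. By \eqref{eq:fit} it suffices to prove $|a-a'|\le C\eta$.

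There are at least $A_k-d$ words of length two in $T_k$, obtained by splitting the letters of weight at least two. There are at least $d^3$ words of length three. So $D_k\ge2A_k-d+d^3$, which implies $N\le D_k-d\le2n_k$. Thus \eqref{eq:far} holds, and we may assume that $|a-a'|$ is smaller than any fixed constant.

Let $P$ be the orthogonal projection of $T_k$ with kernel $\mathcal T_N=\spn(g_0,\dots,g_N)$. It annihilates $e$ and each $\Gamma_i(a,\pi)$. Hence $|\sum_jp'_{ij}Pv'_j|\le\eta$ for all $i$. The matrix $(p'_{ij})$ has rank $N$ for every $\pi'$, so its least singular value is bounded below by compactness. It follows that $|P(v'_j-v_j)|=|Pv'_j|\le C\eta$.

Write $h_j=a'_j-a_j$, with coordinates $h_{j,s}$. Taylor's formula gives
\[
 v'_j-v_j=\sum_{s=1}^dh_{j,s}\,g_{j-1}\partial_sE(a_j)+O\Bigl(|h_j|^2+\sum_{l<j}|h_l|\Bigr).
\]
By Lemma \ref{lem:tangent} and compactness of $K$, the image under $P$ of the first sum has norm at least $c|h_j|$. So $|h_j|\le C(\eta+|h_j|^2+\sum_{l<j}|h_l|)$. The quadratic term can be absorbed on the left, and induction on $j$ finishes the proof.
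\end{proof}

\begin{remark}
At the cost of one more weight, $\Gamma$ can be inverted by linear algebra. Suppose that $N\le D_{k-1}$. The vectors $\Gamma_i-e$ span $\mathcal V=\spn(v_1,\dots,v_N)$. Assume that $\sum_lc_lv_l=g_{j-1}z$, where $z$ is a combination of letters. Collecting the words that end in $[\letter s]$ gives
\[
 \sum_lc_l\,a_{l,s}\,g_{l-1}=\langle[\letter s],z\rangle\,g_{j-1}\quad\text{in }T_{k-1},\qquad1\le s\le d.
\]
The $g_l$ are independent in $T_{k-1}$, so $c_l=0$ for $l\ne j$. Hence $g_{j-1}^{-1}\mathcal V$ meets the span of the letters exactly in the line $\R\bar E(a_j)$, and this line determines $a_j$. The increments are found one after the other by intersecting subspaces.
\end{remark}

\section{Polynomials vanishing on warps}
\label{sec:vanishing}

If $f$ is an invariant polynomial, then $f-f(a)$ and all its multiples vanish on every warp of $a$. So does $Y_1(Y_1-a_1)$ when $d=1$, because only the first increment can occupy the first position. We show that, in low degree, relations of the second kind are confined to the ends of the horizon.

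\subsection{Marked products}

Let $I=(\alpha,\beta]$ be an interval of positions. We consider polynomials in the variables $Y_i$, $i\in I$, and write $G_i=E(Y_{\alpha+1})\cdots E(Y_i)$. A \textbf{marked product} on $I$ is a polynomial
\[
 \prod_{s=1}^r\langle w_s,G_{i_s}\rangle,\qquad r\ge0,\quad\alpha<i_1<\dots<i_r\le\beta,
\]
where the $w_s$ are non-empty words with $\ell(w_1)\le i_1-\alpha$ and $\ell(w_s)<i_s-i_{s-1}$ for $s\ge2$. Its \emph{marks} are $\bi=(i_1,\dots,i_r)$, and no two of them are adjacent. It is homogeneous of degree $\sum_s|w_s|\ge r$.

\begin{lemma}\label{lem:basis}
The marked products form a basis of the polynomials on $I$.
\end{lemma}

\begin{proof}
Order the monomials lexicographically, variables at later positions being larger. In the leading monomial of $\langle w,G_i\rangle$, the letters of $w$ occupy the interval $(i-\ell(w),i]$. For a marked product, these intervals are the maximal runs of consecutive positions occurring in its leading monomial. Every monomial splits uniquely into such runs. So taking leading monomials is a degree-preserving bijection from marked products to monomials.
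\end{proof}

Fix marks $\bi$ with $r\ge1$ and $i_r<\beta$. Let $Y$ vanish at all positions $i_s+1$. For $O\subset\{1,\dots,r\}$, let $Y^O$ be obtained by exchanging the entries at $i_s$ and $i_s+1$ for every $s\in O$. We call these sequences the \emph{variants} of $Y$, and define
\[
 \nabla_\bi f(Y)=\sum_O(-1)^{|O|}f(Y^O).
\]
The exchange at $i_s$ replaces $G_{i_s}$ by $G_{i_s-1}$ and leaves every other $G_i$ unchanged. Hence $\nabla_\bi$ annihilates every marked product that does not have all of $i_1,\dots,i_r$ among its marks, while
\begin{equation}\label{eq:nabla}
 \nabla_\bi\prod_{s=1}^r\langle w_s,G_{i_s}\rangle=\prod_{s=1}^r\langle w_s,G_{i_s-1}\bar E(Y_{i_s})\rangle .
\end{equation}

\begin{lemma}\label{lem:detect}
Let $\Psi\ne0$ be a linear combination of marked products with marks $\bi$ and degree at most $m$. Divide the marks into one or two non-empty groups of consecutive marks, and let $U_\nu$ be the smallest interval containing the $\nu$-th group. Then there are
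\begin{itemize}
 \item sets $S_\nu\subset U_\nu$ of size at most $m$, containing the marks in $U_\nu$ and none of the positions $i_s+1$, and
 \item a non-zero linear or bilinear form $\Lambda$ on the spaces $J_m^{|S_\nu|}$,
\end{itemize}
with the following property. If $Y$ vanishes at all $i_s+1$ and on each $U_\nu\setminus S_\nu$, then $\nabla_\bi\Psi(Y)$ is the value of $\Lambda$ at the vectors
\begin{equation}\label{eq:W}
 W_\nu=G_{\min U_\nu-1}\prod_{i\in S_\nu}\bar E(Y_i),
\end{equation}
the factors being taken in increasing order.
\end{lemma}

\begin{proof}
We write the proof for two groups; for one group, omit the second factor below. The right side of \eqref{eq:nabla} has the same leading monomial as the marked product, and this monomial involves no position $i_s+1$. So $\nabla_\bi\Psi$ is a non-zero polynomial in the remaining variables.

For a mark $i_s\in U_\nu$ we have $G_{i_s-1}=G_{\min U_\nu-1}E(Y_{\min U_\nu})\cdots E(Y_{i_s-1})$. Insert this into \eqref{eq:nabla}, expand, and multiply out by (S1). We obtain
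\[
 \nabla_\bi\Psi=\sum_{w,w'}\langle w,G_{\min U_1-1}\rangle\langle w',G_{\min U_2-1}\rangle\,P_{w,w'},\qquad|w|+|w'|+\deg P_{w,w'}\le m .
\]
Here the $P_{w,w'}$ are polynomials in the variables at the positions of $U_1\cup U_2$ other than the $i_s+1$. They are not all zero, and each of their monomials involves every mark.

Among the sets of positions involved in these monomials, choose one that is minimal under inclusion. Write it as $S_1\cup S_2$ with $S_\nu\subset U_\nu$. If $Y$ vanishes on each $U_\nu\setminus S_\nu$, only the monomials involving exactly these positions remain. Finally, $\langle w,G_{\min U_\nu-1}\rangle\prod_{i\in S_\nu}Y_i^{u_i}$ is the coefficient in $W_\nu$ of the word $w\prod_{i\in S_\nu}[u_i]$. Distinct choices of $w$ and $(u_i)$ give distinct words. So the remaining terms define a non-zero bilinear form in $W_1$ and $W_2$.
\end{proof}

If $Y$ is a warp of $a$ in which $S_\nu$ is filled by consecutive increments, then $W_\nu$ is one of the vectors of Corollary \ref{cor:span}, up to a left factor which accounts for the increments placed before $I$. This lets us choose a warp on which $\nabla_\bi\Psi\neq0$.

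\subsection{Away from the ends}

Let $I^{(t)}$ be the interval obtained by removing $tN$ positions from each end of $I$.

\begin{proposition}\label{prop:bulk}
Let $1\le m\le k$, let $N\ge D_m$, and let $a$ be generic. Let $I$ be an interval with $|I^{(m)}|\ge N$. If a polynomial $f$ of degree at most $m$ vanishes on all warps of $a$ supported in $I$, then it vanishes on every sequence supported in $I^{(m)}$ whose total signature in $T_m$ is $g_N$.
\end{proposition}

\begin{proof}
Let $\mathcal Y_t$ be the set of sequences supported in $I^{(t)}$ with total signature $g_N$. We show, for $t=0,\dots,m$, that $f$ agrees on $\mathcal Y_t$ with a combination $f_t$ of marked products on $I$ of degree at most $m$, each having at most $m-t$ marks. For $t=0$ this is Lemma \ref{lem:basis}.

Suppose that $f_t$ is given. Put $r=m-t\ge1$ and $I^{(t+1)}=(\alpha',\beta']$. Let $\bi$ consist of $r$ marks, and let $\Psi$ be the part of $f_t$ with these marks. There are three cases.

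If $i_1\le\alpha'$, then $G_{i_1}=e$ on $\mathcal Y_{t+1}$, so $\Psi$ vanishes there.

If $i_r\ge\beta'$, then $G_{i_r}=g_N$ on $\mathcal Y_{t+1}$. The last factor of each product is constant there, so $\Psi$ agrees with a combination of products with $r-1$ marks.

Otherwise we claim that $\Psi=0$. If not, apply Lemma \ref{lem:detect} with one group and put $p=|S_1|$. By Corollary \ref{cor:span} there is $i\le N-p$ with
\[
 \Lambda\bigl(g_i\bar E(a_{i+1})\cdots\bar E(a_{i+p})\bigr)\neq0 .
\]
Place $a_{i+1},\dots,a_{i+p}$ on $S_1$, the earlier increments immediately before $i_1$, and the later ones immediately after $i_r+1$. The resulting sequence $Y$ and all its variants are warps of $a$ supported in $I^{(t)}$. So $f_t$ vanishes on them and $\nabla_\bi f_t(Y)=0$. But $f_t$ has no term with more than $r$ marks, so $\nabla_\bi f_t(Y)=\nabla_\bi\Psi(Y)\ne0$. This is a contradiction.

The three cases yield $f_{t+1}$. In the end $f$ is constant on $\mathcal Y_m$. This set contains a warp of $a$, so the constant is zero.
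\end{proof}

\subsection{Near the ends}

For Theorem \ref{thm:consistency} we need a conclusion that holds up to the ends of the horizon. We obtain it by allowing only the first and last few increments to come close to the ends.

Let $q=k-1$, $N>2D_q$ and $M\ge2k^3N$. Put $B_0=0$ and $B_m=B_{m-1}+(m+1)^2N$. Then $B_q\le qk^2N$, so the central interval $Z=(B_q,M-B_q]$ has at least $2k^2N\ge(q+1)N+2q$ elements.

Let $\mathcal W$ be the set of warps which, for every $m\le q$, take at most $D_m$ values in $[1,B_m]$ and at most $D_m$ values in $(M-B_m,M]$. Let $\mathcal W_m\subset\mathcal W$ consist of the warps that take at most $D_m$ values on each side of $Z$. Thus $\mathcal W_q=\mathcal W$, and $\mathcal W_0$ consists of the warps with values in $Z$.

\begin{proposition}\label{prop:ends}
Let $0\le m\le q$ and let $a$ be generic. Let $f$ be a polynomial of degree at most $m$ with $f(a^\tau)=0$ for all $\tau\in\mathcal W_m$. Suppose that $Y$ has total signature $g_N$ in $T_m$, and that it agrees outside $(B_m,M-B_m]$ with $a^\tau$ for some $\tau\in\mathcal W$. Then $f(Y)=0$.
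\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$ the polynomial is constant, and so zero. Let $m\ge1$.

\emph{Step 1: making room.} Divide $(B_{m-1},B_m]$ into $m+1$ blocks of length $(m+1)N$. To \emph{push} a block is to move its non-zero entries, in order, to its left end. This preserves the hypotheses on $Y$ and leaves the last $mN$ positions of the block empty. A monomial of degree at most $m$ misses some block. So the alternating sum of the values of $f$, over all sets of pushed blocks, is zero. Hence $f(Y)$ is a signed sum of values at sequences in which some block has been pushed. The same argument applies at the right end.

We may therefore assume that there is an interval $I\subset(B_{m-1},M-B_{m-1}]$ such that $I^{(m)}\supset(B_m,M-B_m]$ and $Y$ vanishes on $I\setminus I^{(m)}$.

\emph{Step 2: removing marks.} Let $\mathcal X$ be the set of restrictions of the $a^\tau$, $\tau\in\mathcal W$, to the complement of $I$. Each $X\in\mathcal X$ has the first $j$ increments on the left of $I$ and the last $j'$ on the right, for some $j,j'\le D_m$. Let $\mathcal Y_t$ be the set of sequences that have total signature $g_N$, vanish on $I\setminus I^{(t)}$, and restrict to some $X\in\mathcal X$. In particular $Y\in\mathcal Y_m$. On these sets the signature of the part in $I$ is
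\[
 \gamma(X)=G_{\mathrm{left}}(X)^{-1}\,g_N\,G_{\mathrm{right}}(X)^{-1},
\]
where $G_{\mathrm{left}}$ and $G_{\mathrm{right}}$ are the signatures of the two parts of $X$. The coefficient $\langle w,\gamma(X)\rangle$ is a polynomial in $X$ of degree at most $|w|$.

We claim, for $t=0,\dots,m$, that
\begin{equation}\label{eq:expansion}
 f=\sum_Pc_P(X)\,P\quad\text{on }\mathcal Y_t,\qquad\deg c_P+\deg P\le m,
\end{equation}
where $P$ runs over the marked products on $I$ with at most $m-t$ marks and the $c_P$ are polynomials. For $t=0$ this follows from Lemma \ref{lem:basis}.

To pass from $t$ to $t+1$, put $r=m-t$ and $I^{(t+1)}=(\alpha',\beta']$, and let $\bi$ consist of $r$ marks. If $i_1\le\alpha'$, the terms with these marks vanish on $\mathcal Y_{t+1}$. If $i_r\ge\beta'$, their last factor equals $\langle w_r,\gamma(X)\rangle$ there, and we absorb it into the coefficient. In the remaining case, Step 3 shows that their coefficients vanish on $\mathcal X$. This proves \eqref{eq:expansion}.

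For $t=m$ we find that, on $\mathcal Y_m$, the value of $f$ depends only on $X$. Every $X\in\mathcal X$ can be completed, by placing the missing increments in $Z$, to some $a^\tau\in\mathcal Y_m$ with $\tau\in\mathcal W_m$. So $f$ vanishes on $\mathcal Y_m$, and $f(Y)=0$.

\emph{Step 3: the case $\alpha'<i_1$ and $i_r<\beta'$.} Suppose that some $P$ with marks $\bi$ has $c_P|_{\mathcal X}\neq0$. Choose such a $P$ of largest degree $m'\ge1$. The polynomial $c_P$ has degree at most $m-m'$ and is non-zero at some $a^\tau$ with $\tau\in\mathcal W$. By the induction hypothesis for $m-m'$, it is non-zero at some $a^\tau$ with $\tau\in\mathcal W_{m-m'}$. So there is $X\in\mathcal X$ with $c_P(X)\ne0$ and $j,j'\le D_{m-m'}$.

Fix this $X$. The terms of \eqref{eq:expansion} with marks $\bi$ then form a non-zero combination $\Psi$ of degree at most $m'$. Since $r\le q$, there is an interval $Z'\subset Z$ of length $N$ that contains no $i_s$ and no $i_s+1$. Apply Lemma \ref{lem:detect} in degree $m'$, grouping the marks according to the side of $Z'$ on which they lie. Let $S_1$ and $S_2$ be the resulting sets on the left and on the right. If one side has no marks, omit everything that refers to it.

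By Corollary \ref{cor:span}, the vectors \eqref{eq:W} obtained by filling $S_1$ with consecutive increments from $a_{j+1},\dots,a_{j+D_{m'}}$ span $J_{m'}^{|S_1|}$. Likewise, those obtained by filling $S_2$ from $a_{N-j'-D_{m'}+1},\dots,a_{N-j'}$ span $J_{m'}^{|S_2|}$. The common left factor $g_j^{-1}$ does not affect this. By \eqref{eq:superadd}, the two ranges of indices lie in the disjoint intervals $[1,D_m]$ and $(N-D_m,N]$. So the two fillings can be chosen independently, and we choose them so that $\Lambda$ does not vanish.

Complete this to a warp $\tilde Y$ of $a$ with outer part $X$. The unplaced increments preceding those on $S_1$ go immediately before $i_1$. Those following the ones on $S_2$ go immediately after $i_r+1$. All others go into $Z'$. Then $\tilde Y$ and its variants lie in $\mathcal Y_t$. They agree with $X$ outside $(B_{m-1},M-B_{m-1}]$ and have at most $D_m$ increments on each side of $Z'$. So they are of the form $a^\tau$ with $\tau\in\mathcal W_m$. Therefore $0=\nabla_\bi f(\tilde Y)=\nabla_\bi\Psi(\tilde Y)\ne0$, a contradiction.
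\end{proof}

\section{Lower bounds}
\label{sec:lower}

Let $\mu(Y)$ be the vector of all monomials in $Y$ of degree less than $k$, including the constant $1$. Put $\mu(a,\pi)=\sum_\tau\pi(\tau)\mu(a^\tau)$. The following lemma is the standard moment-matching bound for Gaussian mixtures \cite{BRW,CaiLow,WuYang}, combined with Le Cam's two-point method.

\begin{lemma}\label{lem:lecam}
For every $C_0$ there is $c_0>0$ with the following property. Let $a,a'\in K$ with $|a-a'|=\delta$. Let $\pi,\pi'$ be laws with $\sum_\tau|\pi(\tau)-\pi'(\tau)|\le C_0\delta$ and $|\mu(a,\pi)-\mu(a',\pi')|\le\eta$. If $L(\eta^2+\delta^2\sigma^{-2k})\le c_0$, then $\Risk(L,\sigma)\ge\delta/6$.
\end{lemma}

\begin{proof}
Draw the warps independently from $\pi$ if the prototype is $a$, and from $\pi'$ if it is $a'$. Let $\mathsf P$ and $\mathsf P'$ be the resulting laws of one observation. After subtracting $\sum_\tau\pi(\tau)a^\tau$, these are the laws of $X+\sigma\xi$ and $X'+\sigma\xi$, where $X$ and $X'$ are bounded and $\Ex X=0$. The tensors $\Delta_n=\Ex X^{\otimes n}-\Ex X'^{\otimes n}$ satisfy $|\Delta_n|\le C\eta$ for $n<k$, and $|\Delta_n|\le C^n\delta$ for all $n\ge1$.

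With respect to the law $\mathsf N$ of $\sigma\xi$, the density of $\mathsf P$ is
\[
 \phi(y)=\Ex\exp\bigl(\langle y,X\rangle/\sigma^2-|X|^2/(2\sigma^2)\bigr),
\]
and similarly for $\mathsf P'$. Jensen's inequality gives $\phi\ge c$. The integral against $\mathsf N$ of the product of two such exponentials, with centres $z$ and $z'$, is $\exp(\langle z,z'\rangle/\sigma^2)$. Expanding this in a power series, we get
\[
 \chi^2(\mathsf P'\|\mathsf P)\le C\int(\phi-\phi')^2\,\mathrm d\mathsf N=C\sum_{n\ge1}\frac{|\Delta_n|^2}{n!\,\sigma^{2n}}\le C(\eta^2+\delta^2\sigma^{-2k}).
\]
For small $c_0$ this is at most $1/L$. The $L$-fold products then have $\chi^2$-divergence at most $\exp(1)-1$, and so total variation distance less than $2/3$. For any estimator, the sum of its expected errors under the two products is at least $\delta/3$. Each of these is an average of risks for fixed warps.
\end{proof}

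\begin{proof}[Proof of Theorem \ref{thm:consistency}(2)]
Put $q=k-1$. We have $d(N-2D_q)>\lambda_q$, so Lemma \ref{lem:fibre} applies to the middle $N-2D_q$ increments of some interior point $a$ of $K$. For every small $\delta$ it gives $a'\in K$ with $|a-a'|=\delta$, with the same first and last $D_q$ increments as $a$, and with the same signature in $T_q$.

Let $\tau\in\mathcal W$. The sequences $a'^\tau$ and $a^\tau$ agree outside $Z$. By Proposition \ref{prop:ends} with $m=q$, every linear form vanishing on the vectors $\mu(a^\omega)$, $\omega\in\mathcal W$, vanishes on $\mu(a'^\tau)$. So $\mu(a'^\tau)$ lies in their span.

Let $\pi'$ be uniform on $\mathcal W$. The vector $\mu(a',\pi')-\mu(a,\pi')$ lies in this fixed span and has norm $O(\delta)$. Hence it equals $\sum_{\omega\in\mathcal W}b_\omega\mu(a^\omega)$ with $|b_\omega|\le C\delta$. The constant coordinate shows that $\sum_\omega b_\omega=0$. For small $\delta$, therefore, $\pi=\pi'+b$ is a probability law, and $\mu(a,\pi)=\mu(a',\pi')$. Apply Lemma \ref{lem:lecam} with $\eta=0$ and $\delta=c\min\{1,\sigma^k/\sqrt L\}$.
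\end{proof}

Under the weaker assumption $N\ge D_{k-1}$ we match the moments only approximately. The laws will decay geometrically towards the ends of the horizon.

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Put $m=k-1\ge2$. The word $[\letter1][\letter1]$ is not Lyndon, so $\lambda_m<D_m\le dN$. Lemma \ref{lem:fibre} gives an interior point $a$ of $K$ and, for every small $\delta$, a point $a'\in K$ at distance $\delta$ with the same signature in $T_m$.

Since $M\ge(2mR+1)N$, there are intervals $I_0\subset\dots\subset I_R\subset[1,M]$ with $|I_0|=N$ and $I_{s+1}^{(m)}=I_s$. Let $\mathcal H$ be the set of warps with values in $I_R$. For $\tau\in\mathcal H$, let $s(\tau)$ be the least $s$ such that $\tau$ has values in $I_s$. If $s(\tau)<R$, then Proposition \ref{prop:bulk}, applied to $I_{s(\tau)+1}$, gives as above
\[
 \mu(a'^\tau)-\mu(a^\tau)=\sum_{\omega\in\mathcal H}b_{\tau\omega}\,\mu(a^\omega),\qquad|b_{\tau\omega}|\le C_1\delta,\qquad\sum_\omega b_{\tau\omega}=0,
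\]
with $b_{\tau\omega}=0$ unless $s(\omega)\le s(\tau)+1$.

Let $\theta=C_1|\mathcal H|\delta$, which is at most $1$ for small $\delta$. Let $\pi'$ be the law on $\mathcal H$ proportional to $\theta^{s(\tau)}$, and put
\[
 \pi(\omega)=\pi'(\omega)+\sum_{s(\tau)<R}\pi'(\tau)\,b_{\tau\omega}.
\]
If $b_{\tau\omega}\ne0$, then $\pi'(\tau)\le\pi'(\omega)/\theta$. So the sum has absolute value at most $\pi'(\omega)$, and $\pi$ is a probability law within $O(\delta)$ of $\pi'$. By construction,
\[
 \mu(a',\pi')-\mu(a,\pi)=\sum_{s(\tau)=R}\pi'(\tau)\bigl(\mu(a'^\tau)-\mu(a^\tau)\bigr)=O(\delta^{R+1}).
\]
Take $\delta=c\min\{\sigma^{-k/R},\sigma^k/\sqrt L\}$ with $c\le1$. Then $\delta^{2R}\le\sigma^{-2k}$, and so $L(\delta^{2R+2}+\delta^2\sigma^{-2k})\le2c^2$. For small $c$, Lemma \ref{lem:lecam} applies.
\end{proof}

\begin{remark}
The proofs show that both lower bounds remain valid when the warps are independent draws from one unknown law.
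\end{remark}

\section{Conclusion}
\label{sec:conclusion}

For generic prototypes, the inference problem of \cite{DET} now has the following answers.
\begin{itemize}
 \item The sample complexity is $\sigma^{2k}$ with $k=\log_\rho N+O(1)$. For almost all $N$, the exact value of $k$ is known both for consistent recovery and for the optimal rate (Theorems \ref{thm:consistency} and \ref{thm:rate}).
 \item Averaged running signatures can be inverted stably without knowledge of the warps, and they attain these bounds (Section \ref{sec:upper}).
 \item Polynomial invariants alone need a degree that is higher by at least $\log_\rho\log N-O(1)$ (Remark \ref{rmk:invariants}).
\end{itemize}

Our arguments leave several questions open.
\begin{itemize}
 \item Which of the two possible exponents occurs for the exceptional lengths $N$?
 \item The lower bounds need a horizon longer than $N$ by a power of $\log N$. For $M=N$ there is no warping and the sample complexity is $\sigma^2$. How does the exponent grow with $M-N$?
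 \item Our constants come from genericity and compactness. How do they depend on $N$ and $M$, for instance for a random prototype?
 \item What is the exponent for the worst prototype? For increments taken from two basis vectors, the truncated signature records subsequence counts. Even the question of when it determines the series is then the $k$-deck problem \cite{DS,KR}.
\end{itemize}

\end{document}
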